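\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\pow}{\operatorname{pow}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title[Rigidity of closed discrete cmc surfaces]
{Rigidity of closed discrete surfaces\\ of constant mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the curvature theory of Bobenko, Pottmann and Wallner, a polyhedral
surface has constant nonzero mean curvature if one of its offsets is
Christoffel dual to it. We show that for a closed surface with convex faces
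this dual collapses to a point in each of three situations: the surface is
embedded and satisfies a Delaunay condition, or it has genus zero, or it is
stable. The surface is then homothetic to its Gauss image. The main result
is the first one, a discrete Alexandrov theorem. It follows from a sharp
Heintze--Karcher inequality for nonconvex polyhedra, and it extends to
constant Gaussian curvature and to linear Weingarten surfaces. We also
discuss circular and conical meshes, and give counterexamples with
nonconvex faces or positive genus.
\end{abstract}

\maketitle

\section{Introduction}

The global theory of surfaces of constant mean curvature (cmc) rests on
three characterizations of the round sphere. A closed cmc surface is round
if it has genus zero \cite{hopf}, if it is embedded \cite{alexandrov-62},
or if it is stable \cite{barbosa}. Wente's tori \cite{wente-86} show that
some such assumption is needed. It is a natural test for a discrete notion
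of curvature whether it retains these theorems.

The notion we consider is due to Bobenko, Pottmann and Wallner \cite{bpw}.
A polyhedral surface $m$ is given together with an edgewise parallel mesh
$s$, its Gauss image, and the curvatures of a face are read off from the
areas of the offsets:
$$
A(m+ts)=(1-2Ht+Kt^2)\,A(m).
$$
The central result on cmc surfaces \cite[Section 6]{bpw} says that $H$ has
the constant value $H_0\ne0$ if and only if $m+s/H_0$ is a Christoffel dual
of $m$, which means that corresponding faces have mixed area zero. In this
way the theory contains the discrete cmc nets which came from integrable
systems \cite{bp99,hjhp}. It has since been developed for hexagonal meshes
\cite{mueller-wallner,mueller}, linear Weingarten nets \cite{bhr},
nonplanar faces \cite{hsw}, and surfaces built from ring patterns
\cite{bhs}. These papers deal with local structure, transformations, and
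the construction of examples. They do not classify closed surfaces.

Global results come from other directions. A.\,D.\ Alexandrov showed that a
deformation of a convex polyhedron with fixed normals and stationary face
areas is a translation \cite[Chapter XI]{alexandrov-book}; see also
\cite{izmestiev}. In our language, convex polyhedra have only trivial
Christoffel duals. V.\ Alexandrov proved related uniqueness theorems for
nonconvex polyhedral spheres with injective spherical image
\cite{v-alexandrov}. The theorem on embedded cmc surfaces is known for
smooth anisotropic energies \cite{hlmg}, for curvature measures of sets of
positive reach \cite{hug-santilli}, and for limits of almost critical sets
of elliptic energies, where crystals can appear \cite{dmmn,santilli}. There
are also versions for planar polygons \cite{morgan,bct}. None of these
applies to the face curvatures above, whose Gauss image need not bound a
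convex body. We know of no earlier theorem of this type for nonconvex
polyhedral surfaces with these curvatures.

In this paper we determine the dual which occurs in the theorem of
\cite{bpw}. For a closed surface with convex faces we show that
$$
H\equiv H_0\quad\Longleftrightarrow\quad s+H_0m\ \text{ is constant},
$$
provided one of the following holds:
\begin{itemize}
\item the pair $(m,s)$ is embedded and \emph{Delaunay}
(Theorem \ref{thm:alexandrov});
\item $m$ has genus zero (Corollary \ref{cor:hopf});
\item $s$ points inward and the pair is stable (Theorem \ref{thm:stable}).
\end{itemize}
The first case is our main result. The Delaunay condition restricts neither
the genus nor the sign of $K$. For a circular mesh it is an empty sphere
condition: each face determines a sphere orthogonal to the surface, and all
other vertices must lie outside it. The result then says that $m$ is a
convex polyhedron inscribed in a sphere of radius $1/H_0$.

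The proof goes through the inequality
$$
3\Vol\le\sum\nolimits_f \frac{h_fA_f}{H_f}
$$
for Delaunay pairs with $H>0$, where $A_f$ is the area of the face $f$ and
$h_f$ is the speed at which its plane moves under offsetting. We obtain it
with an explicit remainder term (Theorem \ref{thm:hk}). The plan of
combining a Heintze--Karcher inequality \cite{hk} with Minkowski's formulas
is that of Montiel and Ros \cite{montiel-ros}. Two of their steps fail for
meshes. The point of the surface nearest to a given point need not be the
foot of a discrete normal, and an edge of an offset may collapse before the
face reaches its focal distance. We replace the first step by a power
diagram and the second by the Brunn--Minkowski theorem.

The other two cases are adaptations of known arguments, namely the sign
counting of Cauchy and A.\,D.\ Alexandrov, and Wente's proof
\cite{wente-91} of the stability theorem. We point out that the Delaunay
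condition asks for more than embeddedness, and that we have not been able
to decide whether embeddedness alone suffices.

\section{Closed polyhedral surfaces and their Gauss images}

We recall the notions we need from \cite{bpw}. Throughout, $(V,E,F)$ is a
cell decomposition of a closed connected oriented surface of genus
$\gamma$. Each face is bounded by a simple cycle, and two faces meet in one
edge, in one vertex, or not at all. A \emph{mesh} is a map $V\to\R^3$. A
mesh $m$ is a \emph{polyhedral surface} if each $m(f)$, $f\in F$, is a
simple planar polygon. We use the same symbol for the region it bounds. We
say that $m$ has \emph{convex faces} if all interior angles of these
polygons are less than $\pi$. The unit normal $\nu_f$ is chosen such that
$m(f)$ is positively oriented.

A mesh $x$ is \emph{parallel} to $m$ if $x_j-x_i$ is a multiple of
$m_j-m_i$ for every edge $(i,j)$. Then $x(f)$ lies in a plane orthogonal to
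$\nu_f$, and has the oriented area
$$
A(x(f))=\frac12\sum\nolimits_{(i,j)\in\partial f}\det(x_i,x_j,\nu_f).
$$
The associated symmetric bilinear form $A(x(f),y(f))$ is the \emph{mixed
area}. We write $A_f=A(m(f))>0$.

Any mesh $s$ parallel to $m$ may serve as \emph{Gauss image}. It defines
the normals $L_i=m_i+\R s_i$, the offsets $m^t=m+ts$, and the curvatures
$$
H_f=-\frac{A(m(f),s(f))}{A_f},\qquad K_f=\frac{A(s(f))}{A_f},\qquad
s_j-s_i=-\kappa_{ij}(m_j-m_i)
$$
of faces and edges. Thus
\begin{equation}\label{eq:steiner}
A(m^t(f))=(1-2H_ft+K_ft^2)A_f .
\end{equation}
The largest edge curvature $\kappa_{ij}$ in the face $f$ is denoted by
$\kappa_f$. A parallel mesh $q$ is a \emph{Christoffel dual} of $m$ if
$A(m(f),q(f))=0$ for all $f$. So $H\equiv c$ holds exactly if $s+cm$ is a
Christoffel dual. Constant meshes are always duals, and they correspond to
the discrete analogue of the round sphere:

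\begin{defn}
The pair $(m,s)$ is totally umbilical if $s+cm$ is constant for some
$c\in\R$.
\end{defn}

In this case $H\equiv c$ and $K\equiv c^2$. If $c\neq 0$, then $m$ is
homothetic to $s$.

We use the support numbers
$$
d_f=\ip{m_i}{\nu_f},\qquad h_f=-\ip{s_i}{\nu_f}\qquad(i\in f),
$$
and call $s$ \emph{inward} if $h_f>0$ for all $f$. For the face offsets of
a conical mesh we have $h_f=1$. If $m$ is embedded, we denote the union of
its faces by $M$ and the compact solid bounded by $M$ by $\Omega$. We then
choose the orientation such that the $\nu_f$ point out of $\Omega$.

\section{Mixed areas and mixed volumes}

This section collects the properties of single faces, and the summation
formulas, on which the global arguments are based.

\subsection{Convex polygons}

Consider planar $n$-gons $P=(p_0,\dots,p_{n-1})$ and
$Q=(q_0,\dots,q_{n-1})$, with indices modulo $n$, whose corresponding edges
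are linearly dependent. Polarization gives
$4A(P,Q)=\sum(\det(p_k,q_{k+1})+\det(q_k,p_{k+1}))$. Subtracting
$\sum\det(p_{k+1}-p_k,q_{k+1}-q_k)=0$ we get
\begin{equation}\label{eq:mixed}
2A(P,Q)=\sum\nolimits_k\det(p_k,q_{k+1}-q_k).
\end{equation}
The right hand side does not change if $P$ is translated. Hence, if
$q_{k+1}-q_k=\lambda_k(p_{k+1}-p_k)$, then for every point $x$ of the plane
\begin{equation}\label{eq:lambda}
2A(P,Q)=\sum\nolimits_k\lambda_k\Delta_k(x),\qquad
\Delta_k(x)=\det(p_k-x,\,p_{k+1}-x).
\end{equation}

\begin{lem}\label{lem:face}
If $m$ has convex faces, then $H_f\le\kappa_f$ and $K_f\le H_f^2$ for all
$f$. If $K_f=H_f^2$ for all $f$, then $(m,s)$ is totally umbilical.
\end{lem}

\begin{proof}
Apply \eqref{eq:lambda} to $m(f)$ and $s(f)$, with $x$ in the interior of
$m(f)$. It shows that $H_f$ is a convex combination of the edge curvatures
of $f$. In particular $H_f\le\kappa_f$.

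For small $t>0$ the polygon $m^t(f)$ is convex and has the same outer edge
normals as $m(f)$. Minkowski's inequality \cite{schneider} states that
$A(P,Q)^2\ge A(P)A(Q)$ for convex polygons, with equality only for
homothetic ones. For $m(f)$ and $m^t(f)$ it reads
$(1-H_ft)^2\ge1-2H_ft+K_ft^2$. So $K_f\le H_f^2$, and equality implies that
all edges of $f$ have the same curvature. If this happens in every face,
then by connectedness all $\kappa_{ij}$ equal one number $c$, and $s+cm$ is
constant.
\end{proof}

The next statement is an infinitesimal form of A.\,D.\ Alexandrov's lemma
on convex polygons \cite[Chapter VI]{alexandrov-book}. In counting sign
changes we ignore zeros.

\begin{lem}\label{lem:four}
Let $P$ be strictly convex, and let $A(P,Q)=0$. If $Q$ is not a point, the
cyclic sequence $\lambda_0,\dots,\lambda_{n-1}$ changes sign at least four
times.
\end{lem}

\begin{proof}
Let $P$ be positively oriented. By \eqref{eq:lambda},
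$\sum\lambda_k\Delta_k$ vanishes identically. All $\Delta_k$ are positive
inside $P$, so both signs occur among the $\lambda_k$. Suppose there are
just two sign changes. Then two vertices divide $P$ into two arcs, with
$\lambda_k\ge0$ on one and $\lambda_k\le0$ on the other. At each of these
vertices choose a supporting line which touches $P$ only there, such that
the two lines are not parallel. They meet in a point $x$ outside $P$. The
edges visible from $x$ form one of the two arcs, and $\Delta_k(x)$ is
negative on that arc and positive on the other. Hence
$\sum\lambda_k\Delta_k(x)\ne0$, a contradiction.
\end{proof}

\subsection{Minkowski's formulas}

For meshes $x,y,z$ parallel to $m$ we put
$$
\Vol(x,y,z)=\frac13\sum\nolimits_f\ip{x_{i(f)}}{\nu_f}\,A(y(f),z(f)),
$$
where $i(f)$ is any vertex of $f$. If $m$ is embedded, the divergence
theorem gives $\Vol(m,m,m)=\Vol(\Omega)$. For convex polyhedra the
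following is the familiar symmetry of mixed volumes.

\begin{prop}\label{prop:minkowski}
The form $\Vol(x,y,z)$ is symmetric. In particular,
\begin{equation}\label{eq:minkowski}
\sum h_fA_f=\sum d_fH_fA_f,\qquad \sum h_fH_fA_f=\sum d_fK_fA_f .
\end{equation}
\end{prop}

\begin{proof}
Symmetry in $y,z$ is clear. Consider an edge $(i,j)$, traversed from $i$ to
$j$ by the face $f$ and from $j$ to $i$ by the face $g$. Let $e$ be the
unit vector in the direction of $m_j-m_i$, and write $z_j-z_i=\zeta e$. By
\eqref{eq:mixed}, the edge contributes
$\zeta\ip{y_i}{e\times\nu_f}$ to $2A(y(f),z(f))$ and
$-\zeta\ip{y_i}{e\times\nu_g}$ to $2A(y(g),z(g))$. Its contribution to
$6\Vol(x,y,z)-6\Vol(y,x,z)$ is therefore $\zeta(B(\nu_f)-B(\nu_g))$, where
$$
B(\nu)=\ip{x_i}{\nu}\ip{y_i}{e\times\nu}-\ip{y_i}{\nu}\ip{x_i}{e\times\nu}
=\ip{x_i\times y_i}{\nu\times(e\times\nu)} .
$$
For all unit vectors $\nu\perp e$ this equals $\ip{x_i\times y_i}{e}$, so
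the contribution vanishes. Equations \eqref{eq:minkowski} are the
identities $\Vol(s,m,m)=\Vol(m,m,s)$ and $\Vol(s,s,m)=\Vol(m,s,s)$.
\end{proof}

\section{Normal cells and the Heintze--Karcher inequality}

In this section $m$ has convex faces and $s$ is inward. We assign a convex
solid to each face, estimate its volume, and give a condition under which
these solids cover $\Omega$.

\subsection{The normal cell of a face}

The affine function
$$
t_f(x)=\frac{d_f-\ip{x}{\nu_f}}{h_f}
$$
has the value $t$ on the offset $m^t(f)$. For an edge $(i,j)$ of $f$, the
normals $L_i$ and $L_j$ span a plane transversal to $m(f)$, which we call
the \emph{wall} of that edge.

\begin{defn}
The normal cell $C_f$ is the set of points $x$ with $t_f(x)\ge0$ which, for
every edge of $f$, lie in the closed half-space bounded by its wall and
containing $m(f)$.
\end{defn}

\begin{lem}\label{lem:cell}
If $H_f>0$, then $C_f$ is bounded, and
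$$
3\Vol(C_f)\le h_fA_f\Big(\frac1{H_f}-\frac{H_f^2-K_f}{\kappa_f^3}\Big).
$$
\end{lem}

\begin{proof}
Let $C_f(t)$ be the section of $C_f$ with the plane $t_f=t$, and let $a(t)$
be its area. The wall of $(i,j)$ meets this plane in the line through
$m^t_i$ parallel to $m_j-m_i$. So $C_f(t)$ is an intersection of
half-planes bounded by these lines, with the same outer normals as the
edges of $m(f)$.

The edges of $m^t(f)$ are $(1-t\kappa_{ij})(m_j-m_i)$. By Lemma
\ref{lem:face} we have $\kappa_f\ge H_f>0$. For $0\le t<1/\kappa_f$ all
factors $1-t\kappa_{ij}$ are positive, so $m^t(f)$ is convex and coincides
with $C_f(t)$. By \eqref{eq:steiner},
\begin{equation}\label{eq:early}
a(t)=A_f\big((1-H_ft)^2-(H_f^2-K_f)t^2\big)\qquad(0\le t<1/\kappa_f).
\end{equation}

For larger $t$ the section loses edges, and \eqref{eq:steiner} no longer
describes its area. However, $C_f$ is convex. By the Brunn--Minkowski
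theorem \cite{schneider}, the function $\sqrt{a(t)}$ is concave on the
interval where $C_f(t)\neq\emptyset$. By \eqref{eq:early} its derivative at
$0$ is $-H_f\sqrt{A_f}$. On that interval we therefore have
$$
0\le\sqrt{a(t)}\le\sqrt{A_f}\,(1-H_ft),
$$
and in particular $t\le1/H_f$. The plane $t_f=t$ has distance $h_ft$ from
the plane of $m(f)$. Hence
$$
\Vol(C_f)=h_f\int a(t)\,dt
\le h_fA_f\Big(\int_0^{1/H_f}(1-H_ft)^2\,dt
-(H_f^2-K_f)\int_0^{1/\kappa_f}t^2\,dt\Big),
$$
which is the claim.
\end{proof}

\subsection{Delaunay pairs}

For a smooth embedded surface, every point $x$ of the solid lies on the
normal of the surface point $p$ nearest to it. That point maximizes
$\|x\|^2-\|x-p\|^2$, which is an affine function of $x$. We ask for
discrete counterparts of these affine functions.

\begin{defn}\label{def:delaunay}
Let $m$ be embedded with convex faces, and let $s$ be inward. The pair
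$(m,s)$ is Delaunay if there are affine functions $\ell_f:\R^3\to\R$,
$f\in F$, such that for every vertex $i$ and every face $f\ni i$:
\begin{itemize}
\item[(D1)] $\ell_g=\ell_f$ on the normal $L_i$, for all faces $g\ni i$;
\item[(D2)] $\ell_g(m_i)<\ell_f(m_i)$ for all faces $g\not\ni i$.
\end{itemize}
\end{defn}

Condition (D2) is the lifting condition known from weighted Delaunay
tessellations and power diagrams \cite{aurenhammer}, and (D1) ties it to
the Gauss image. A convex polyhedron with any inward Gauss image is
Delaunay, as the choice $\ell_f=-t_f$ shows. In Section \ref{sec:circular}
we shall see that circular meshes come with canonical functions satisfying
(D1), and that there are Delaunay tori.

\begin{prop}\label{prop:cover}
If $(m,s)$ is Delaunay, the normal cells $C_f$ cover $\Omega$.
\end{prop}

\begin{proof}
The convex sets
$$
Z_f=\{x\in\R^3:\ \ell_f(x)\ge\ell_g(x)\text{ for all }g\in F\}
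$$
cover $\R^3$, so it is enough to show $\Omega\cap Z_f\subset C_f$.

We first show that $M\cap Z_f=m(f)$. By (D1) and (D2) the vertices of
$m(f)$ lie in $Z_f$, so $m(f)\subset Z_f$. Now let $y\in m(g)\cap Z_f$, and
write $y$ as a convex combination $\sum_{i\in g}\mu_im_i$. Then
$$
0\ge\ell_g(y)-\ell_f(y)
=\sum\nolimits_{i\in g}\mu_i\big(\ell_g(m_i)-\ell_f(m_i)\big).
$$
The bracket vanishes for $i\in f$ and is positive otherwise. Thus $\mu_i=0$
for $i\notin f$, and $y\in m(f)$.

Next let $g$ be the neighbour of $f$ across the edge $(i,j)$. By (D1),
$\ell_f-\ell_g$ vanishes on $L_i$ and $L_j$, hence on the wall of this
edge. By (D2) it is positive at the other vertices of $f$. So $Z_f$ lies on
the same side of the wall as $m(f)$.

It remains to show $t_f(x)\ge0$ for $x\in\Omega\cap Z_f$. Suppose that
$t_f(x)<0$, and choose $y$ in the relative interior of $m(f)$. The
half-open segment $[x,y)$ lies in $Z_f$ and misses the plane of $m(f)$. By
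the first step it misses $M$. Its points near $y$ lie on the outer side of
the face, and so are not in $\Omega$. Therefore the whole segment lies
outside $\Omega$, which contradicts $x\in\Omega$.
\end{proof}

\begin{thm}[Heintze--Karcher inequality]\label{thm:hk}
Let $(m,s)$ be a Delaunay pair with $H_f>0$ for all $f$. Then
\begin{equation}\label{eq:hk}
3\Vol(\Omega)+\sum_f h_fA_f\,\frac{H_f^2-K_f}{\kappa_f^3}
\ \le\ \sum_f\frac{h_fA_f}{H_f}.
\end{equation}
In particular $3\Vol(\Omega)\le\sum h_fA_f/H_f$, with equality if and only
if $(m,s)$ is totally umbilical.
\end{thm}

\begin{proof}
Inequality \eqref{eq:hk} follows from Proposition \ref{prop:cover} and
Lemma \ref{lem:cell}. By Lemma \ref{lem:face}, the sum on its left hand
side is nonnegative, and it vanishes only for totally umbilical pairs.
Conversely, for such a pair $H$ is constant, and the first formula in
\eqref{eq:minkowski} gives $\sum h_fA_f=3H\Vol(\Omega)$.
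\end{proof}

\section{Closed surfaces with constant curvature}

\subsection{Embedded surfaces}

We can now prove the main result. It includes the linear Weingarten
relations which appear in \cite{bpw} for the offsets of cmc surfaces.

\begin{thm}[Discrete Alexandrov theorem]\label{thm:alexandrov}
Let $(m,s)$ be a Delaunay pair of any genus. Assume one of the following:
\begin{enumerate}
\item $H$ is constant.
\item $H>0$, and $K$ is constant.
\item $H>0$, and $\alpha H+\beta K=1$ with constants $\alpha\in\R$ and
$\beta\ge0$.
\end{enumerate}
Then $H$ is a positive constant and there is a point $o$ with
$m_i=o-s_i/H$ for all $i$. The surface is star-shaped with respect to $o$,
and so has genus zero.
\end{thm}

\begin{proof}
Consider the sums
$$
W_0=\sum d_fA_f=3\Vol(\Omega),\qquad W_1=\sum h_fA_f,\qquad
W_2=\sum h_fH_fA_f .
$$
Both $W_0$ and $W_1$ are positive. In case (1), Equation
\eqref{eq:minkowski} gives $W_1=HW_0$, so $H>0$. In case (2) it gives
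$KW_0=W_2>0$, so $K>0$. Both cases are thus contained in (3).

In case (3), Lemma \ref{lem:face} shows $\alpha H_f+\beta H_f^2\ge1$. Since
$\beta\ge0$, the set of all $u>0$ with $\alpha u+\beta u^2\ge1$ is an
interval $[c,\infty)$, where $c>0$ and $\alpha+\beta c=1/c$. Hence
$H_f\ge c$ for all $f$, and $W_2\ge cW_1$. Multiply the relation
$1=\alpha H_f+\beta K_f$ by $d_fA_f$, sum over all faces, and use
\eqref{eq:minkowski}. This yields
$$
3\Vol(\Omega)=\alpha W_1+\beta W_2\ \ge\ (\alpha+\beta c)W_1
=\frac{W_1}{c}\ \ge\ \sum_f\frac{h_fA_f}{H_f}.
$$
By Theorem \ref{thm:hk} the pair is totally umbilical, so $s+Hm=Ho$ for
some point $o$.

Finally, $t_f(o)=1/H>0$ for all $f$. A generic ray from $o$ can therefore
cross $M$ only from the inside to the outside. Such rays do meet $M$, and
each of them meets it at most once. It follows that $\Omega$ is star-shaped
with respect to $o$.
\end{proof}

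\begin{remark}
Theorem \ref{thm:hk} also gives a quantitative form of case (1). Put
$H_0=W_1/W_0$. For every Delaunay pair with $H>0$,
$$
\sum_f h_fA_f\,\frac{H_f^2-K_f}{\kappa_f^3}
\le\sum_f h_fA_f\Big(\frac1{H_f}-\frac1{H_0}\Big).
$$
Here $4(H_f^2-K_f)$ is the squared difference of the principal curvatures
of $f$. So the deviation of $H$ from a constant bounds the deviation of the
faces from being umbilical.
\end{remark}

\subsection{Surfaces of genus zero}

Here we allow self-intersections and make no assumption on $s$. A
Christoffel dual $q$ defines numbers $\lambda_{ij}$ by
$q_j-q_i=\lambda_{ij}(m_j-m_i)$. They play the role of the Hopf
differential, and Cauchy's counting argument replaces the index theorem.
That this argument does not need convexity of the whole surface is the idea
used in \cite{v-alexandrov}.

\begin{thm}\label{thm:index}
Let $m$ have convex faces, and let $q$ be a nonconstant Christoffel dual.
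Let $F'$ be the set of faces on which $q$ is not constant, and let $N_f$ be
the number of sign changes of $\lambda$ around $f\in F'$. Then $N_f\ge4$
and
$$
\sum\nolimits_{f\in F'}(N_f-4)\le8(\gamma-1).
$$
In particular $\gamma\ge1$.
\end{thm}

\begin{proof}
Lemma \ref{lem:four} gives $N_f\ge4$. Let $G$ be the subgraph of the dual
graph with vertex set $F'$ whose edges are dual to the edges with
$\lambda_{ij}\ne0$. It is simple, and all its degrees are at least four.
Let $E'$ be its edge set. For each complementary region $R$ of $G$, let
$n_R$ be the number of corners of $R$, and let $N_R$ be the number of
corners at which $\lambda$ changes sign. Then
$$
\sum n_R=2|E'|,\qquad \sum N_R=\sum N_f,\qquad
|F'|-|E'|+\sum\chi(R)=2-2\gamma .
$$
We have $N_R\le2n_R-4\chi(R)$. This is obvious if $\chi(R)\le0$. Otherwise
$R$ is a disk, $n_R\ge3$, and $N_R$ is even and at most $n_R$, which again
gives the bound. Summation yields
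$\sum N_f\le4|E'|-4\sum\chi(R)=4|F'|+8(\gamma-1)$.
\end{proof}

\begin{cor}[Discrete Hopf theorem]\label{cor:hopf}
Let $m$ be a polyhedral surface of genus zero with convex faces.
\begin{enumerate}
\item Two Gauss images of $m$ with the same mean curvature function differ
by a translation.
\item If $(m,s)$ has constant mean curvature, it is totally umbilical.
\item The same conclusion holds if $\alpha H+\beta K=1$ with constants
$\alpha,\beta$, provided that $\alpha c+\beta c^2=1$ has a real solution
$c$ for which the offset $m-\beta cs$ has convex faces.
\end{enumerate}
\end{cor}

\begin{proof}
In (1) the difference of the two Gauss images is a Christoffel dual of $m$,
and in (2) the mesh $s+Hm$ is one. In (3) we compute for each face
$$
A\big((m-\beta cs)(f),(s+cm)(f)\big)=c\,(1-\alpha H_f-\beta K_f)A_f=0,
$$
so $s+cm$ is dual to the offset. By Theorem \ref{thm:index} all these duals
are constant.
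\end{proof}

Neither of the two assumptions on $m$ can be omitted.

\begin{example}
Let $(a_k)$ and $(b_l)$ be closed polygons such that no edge of the first
is parallel to an edge of the second. Then $m_{kl}=a_k+b_l$ is a torus
whose faces are parallelograms. With the Gauss image $s_{kl}=-2a_k$ it has
$H\equiv1$ and $K\equiv0$.
\end{example}

\begin{example}\label{ex:nonconvex}
For $a>c>b>0$, take the union of the box $[0,a]\times[0,b]\times[0,c]$ and
its two images under cyclic permutation of the coordinates. Its boundary is
an embedded sphere with twelve faces, three of them at each vertex. The
faces in the planes $x_1=a$ and $x_1=c$ are rectangles, and those in the
planes $x_1=b$ and $x_1=0$ are L-shaped hexagons. The first three have the
areas
$$
bc,\qquad (a-b)b,\qquad c(a-b)-b(c-b),
$$
and the area of the fourth is their sum. The other eight faces arise by
symmetry.

All vertex coordinates belong to $\{0,a,b,c\}$, so the mesh $m(a,b,c)$
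depends linearly on the parameters. It extends to a family of parallel
meshes defined for all real $a,b,c$. Put $m=m(10,6,9)$ and $q=m(2,6,-9)$.
The derivatives of the three areas at $m$ in the direction $q$ are $54-54$,
$-24+24$, and $-72+72$. Thus $q$ is a nonconstant Christoffel dual of $m$.
With $o=(1,1,1)$ and small $\varepsilon\ne0$, the Gauss image
$s=o-m+\varepsilon q$ is inward and has $H\equiv1$, but the pair is not
totally umbilical. So without convexity of the faces, rigidity fails even
for embedded star-shaped spheres.
\end{example}

\subsection{Stable surfaces}

Let $s$ be inward. On the space of meshes parallel to $m$ we consider the
volume $\Vol(x)=\Vol(x,x,x)$ and the relative area
$$
\Area(x)=\sum h_fA(x(f))=-3\Vol(s,x,x).
$$
For face offsets this is the ordinary area. If $H$ is constant, then $m$ is
a critical point of $J=\Area-2H\Vol$. Indeed, by Proposition
\ref{prop:minkowski} the derivative of $J$ in the direction $y$ is
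$-6\Vol(y,m,s+Hm)=0$. We call the pair \emph{stable} if the second
derivative $J''(y)$ is nonnegative for all parallel meshes $y$ with
$\Vol(m,m,y)=0$.

\begin{thm}\label{thm:stable}
Let $m$ have convex faces, and let $s$ be inward. If $(m,s)$ has constant
mean curvature and is stable, then it is totally umbilical.
\end{thm}

\begin{proof}
As in \cite{wente-91}, we test with a combination of offsetting and
scaling. Since $q=s+Hm$ is dual to $m$, we have $\Vol(y,m,q)=0$ for every
$y$. In particular $\Vol(m,m,q)=\Vol(m,q,q)=0$. Therefore
$$
0\le J''(q)=-6\Vol(s,q,q)-12H\Vol(m,q,q)=2\sum h_f(K_f-H^2)A_f ,
$$
and Lemma \ref{lem:face} completes the proof.
\end{proof}

\section{Circular and conical surfaces}\label{sec:circular}

We now make the Delaunay condition explicit for the two best known types of
Gauss image.

Let the faces of $m$ be convex and inscribed in circles, and let $s$ be
inward with $\|s_i\|=1$. We assume that $(m,s)$ is a \emph{principal}
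contact element net \cite{bs-organizing}: for each edge $(i,j)$, the
reflection in its perpendicular bisector plane maps $s_i$ to $s_j$. This
follows from parallelity whenever $s_i\ne s_j$. The faces may have any
number of vertices.

Fix a face $f$. Since $h_f\ne0$, the tangent plane $m_i+s_i^\perp$ at a
vertex $i\in f$ meets the axis of the circumcircle in a single point. The
reflections just mentioned fix the axis pointwise and exchange neighbouring
tangent planes. So this point $z_f$ does not depend on $i$. Let $\Sigma_f$
be the sphere with center $z_f$ through the circumcircle, and let $r_f$ be
its radius. It is tangent to the normals $L_i$, $i\in f$, and we call it
the \emph{orthogonal sphere} of $f$.

\begin{thm}\label{thm:circular}
Let $(m,s)$ be a closed embedded circular surface as above. Assume that for
each face $f$, all vertices not in $f$ lie strictly outside $\Sigma_f$.
Then $(m,s)$ is Delaunay. If it has constant mean curvature, or satisfies
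another of the assumptions of Theorem \ref{thm:alexandrov}, then $m$ is the
boundary of a convex polyhedron inscribed in a sphere of radius $1/H$.
\end{thm}

\begin{proof}
Let $\pow_f(x)=\|x-z_f\|^2-r_f^2$ and $\ell_f(x)=\|x\|^2-\pow_f(x)$. For
$i\in f$ we have $\pow_f(m_i+ts_i)=t^2$, which shows (D1). Condition (D2)
says that $\pow_g(m_i)>0$ for $i\notin g$, and this is our assumption.

Theorem \ref{thm:alexandrov} now gives $m_i=o-s_i/H$, so all vertices
satisfy $\|m_i-o\|=1/H$. The affine function
$\pow_f(x)-\|x-o\|^2+H^{-2}$ vanishes at the vertices of $f$, so it equals
$\mu\,t_f(x)$ for some $\mu$. Evaluation at $o=m_i+s_i/H$ gives
$\mu=2/H>0$. For $k\notin f$ we obtain $t_f(m_k)=\pow_f(m_k)/\mu>0$. Hence
every face lies in the boundary of the convex hull of the vertices. Being a
closed surface, $M$ is all of that boundary.
\end{proof}

The empty sphere condition by itself implies neither convexity nor genus
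zero, even if $H>0$.

\begin{example}
Let $R>2\rho>0$, and let $\xi=\pi/k$, $\eta=\pi/l$ with integers
$k,l\ge3$. With $e_\theta=(\cos\theta,\sin\theta,0)$, $e_3=(0,0,1)$ and
$r=R+\rho\cos\varphi$, we sample a torus of revolution and its normals:
$$
m=re_\theta+\rho\sin\varphi\,e_3,\qquad
s=-\cos\varphi\,e_\theta-\sin\varphi\,e_3\qquad
(\theta\in\xi+2\xi\Z,\ \varphi\in2\eta\Z).
$$
By symmetry it is enough to consider a face $f$ with $\theta=\pm\xi$ and
$\varphi=\varphi_0\pm\eta$. Its outer normal is
$(\cos\varphi_0/\cos\xi,0,\sin\varphi_0)$, up to length. This vector has
scalar product $-\cos\eta$ with $s$, so $s$ is inward. The center of
$\Sigma_f$ is $z_f=(z_1,0,z_3)$, where
$$
z_1\cos\xi=R+\frac{\rho\cos\varphi_0}{\cos\eta}>0,\qquad
z_3=\frac{\rho\sin\varphi_0}{\cos\eta}.
$$
At an arbitrary vertex we find
$$
\pow_f(m)=2z_1r\,(\cos\xi-\cos\theta)
+\frac{2\rho^2}{\cos\eta}\big(\cos\eta-\cos(\varphi-\varphi_0)\big).
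$$
Both terms are nonnegative, and they vanish together only at the vertices
of $f$. So the torus is Delaunay. The principal curvatures of $f$ are
$1/\rho$ and a number of modulus at most $1/(R-\rho)$, by the formulas for
rotational surfaces in \cite[Section 7]{bpw}. Thus $H>0$.
\end{example}

\begin{remark}
For a conical mesh with its face offsets, the walls bisect the dihedral
angles. Suppose there are points $z_f$ in the face planes such that the
points of adjacent faces are mirror images in the common wall. This is the
usual way of associating a circular mesh with a conical one
\cite{bs-organizing,pw-focal}. Then $\ell_f(x)=\|x\|^2-\|x-z_f\|^2$
satisfies (D1). Condition (D2) says that each vertex is closer to the
points of its own faces than to all others. If this holds for an embedded
conical mesh with convex faces and constant mean curvature, then by Theorem
\ref{thm:alexandrov} all its face planes touch one sphere of radius $1/H$.
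\end{remark}

\section{Concluding remarks}

The Delaunay condition enters only through Proposition \ref{prop:cover}.
Theorems \ref{thm:hk} and \ref{thm:alexandrov} therefore hold for every
embedded surface with convex faces and inward Gauss image whose normal
cells cover the enclosed solid. We do not know whether there is an embedded
cmc pair with convex faces and inward Gauss image which is not totally
umbilical. By our results it would have positive genus, it would be
unstable, and its normal cells would leave part of the solid uncovered. For
circular meshes, a first step would be to decide whether the empty sphere
condition is needed only for neighbouring faces. It would also be
interesting to find canonical functions $\ell_f$ for meshes with edge
offsets.

\end{document}
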